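\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Strongly exponential Banach symmetric spaces}
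\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Voglaire's version of the Dixmier--Saito theorem from
finite-dimensional symmetric spaces to the Banach symmetric spaces whose
Jacobi operators have nonnegative essential spectrum, and we show that it
fails for general Banach symmetric spaces. We then prove, for a larger class,
that the exponential map is a covering as soon as there are no conjugate
points. This class contains all solvable spaces and all Finsler symmetric
spaces.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Dixmier \cite{Dix} and Saito \cite{Sai}, the exponential map
of a simply connected finite-dimensional Lie group is a diffeomorphism exactly
when no operator $\ad X$ has a nonzero imaginary eigenvalue. Voglaire
\cite[Theorem 1.1]{Vog} proved the analogue for finite-dimensional symmetric
spaces, and showed that the condition also amounts to the uniqueness of
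midpoints. His proof uses the Levi decomposition and an induction on the
dimension.

In infinite dimensions the criterion is known for particular classes.
Wojty\'nski \cite{Woj} showed that the Baker--Campbell--Hausdorff series
converges everywhere on a Banach--Lie algebra in which every $\ad X$ is
quasinilpotent. Gl\"ockner and Neeb \cite[Theorem 15.8.10]{GN} proved the
Dixmier--Saito theorem for solvable Banach--Lie algebras, and Hofmann and Neeb
\cite[Theorem 7.1]{HN} treated pro-Lie algebras. For symmetric spaces, Neeb's
Cartan--Hadamard theorem \cite[Theorem 1.10]{Nee} gives a covering when there
is an invariant Finsler norm for which the differential of the exponential map
is everywhere invertible and expansive.

Our first result removes the finiteness of the dimension from Voglaire's
theorem, keeping only a condition on the essential spectrum
(Theorem~\ref{thm:A}). It involves neither a metric nor solvability. The second
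gives the spectral criterion on a class that contains the finite-dimensional,
quasinilpotent, solvable and Finsler cases (Theorems~\ref{thm:B} and
\ref{thm:C}). We always start from a given space, and do not discuss the
integrability of Lie algebras or triple systems.

\medskip

A \emph{Banach symmetric space} is a Banach manifold $M$ with a smooth map
$(x,y)\mapsto s_xy$ such that each $s_x$ is an involution having $x$ as an
isolated fixed point, and $s_xs_ys_x=s_{s_xy}$. A \emph{midpoint} of $x$ and
$y$ is a point $z$ with $s_zx=y$.

Let $M$ be connected, with base point $o$. By \cite{Klo}, it is realized by a
\emph{symmetric triple} $(G,H,\sigma)$: we have $M\cong G/H$, where $G$ is a
connected Banach--Lie group with involution $\sigma$, the subgroup $H$ is open
in $G^\sigma$, and $s_{gH}lH=g\sigma(g^{-1}l)H$. The $(-1)$-eigenspace
$\m\cong T_oM$ of $\sigma$ in $\Lie(G)$ is a Banach Lie triple system for
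$[X,Y,Z]=[[X,Y],Z]$. The exponential map at $o$ is $\Exp X=\exp(X)\,o$, and
Helgason's formula holds \cite[Lemma 3.10]{Nee}:
\begin{equation}\label{eq:helgason}
d\Exp_X=d(\exp X)_o\circ\frac{\sinh\ad X}{\ad X}\Big|_\m .
\end{equation}
As in \cite{Vog}, we call $M$ \emph{exponential} if $\Exp$ is a
diffeomorphism. The \emph{Jacobi operators} of $\m$ are
\[
J_X=[\,\cdot\,,X,X]=(\ad X)^2|_\m,\qquad X\in\m .
\]
Spectra, denoted $\Sp$, are taken on complexifications, and $r$ is the spectral
radius. The \emph{essential spectrum} of an operator $A$ is the set of
$\lambda$ for which $A-\lambda$ is not Fredholm.

\begin{thm}\label{thm:A}
Let $M$ be a connected Banach symmetric space, realized by $(G,H,\sigma)$.
Assume that the essential spectrum of every Jacobi operator lies in
$[0,\infty)$. Then the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item no pair of points of $M$ has more than one midpoint;
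\item $\Exp$ is injective;
\item $\Exp$ is a diffeomorphism;
\item $M$ is simply connected and no $J_X$, $X\in\m$, has a negative
eigenvalue;
\item $M$ is simply connected and no $\ad X$, $X\in\m$, has a nonzero imaginary
eigenvalue on $\Lie(G)$.
\end{enumerate}
\end{thm}

In finite dimensions the essential spectrum is empty, so this contains
\cite[Theorem 1.1]{Vog}. The proof given here is new in that case too, as it
uses no structure theory. The hypothesis also holds when the Jacobi operators
are compact, or have nonnegative spectrum. It cannot be omitted: in
Example~\ref{ex:L2}, condition (3) fails and the other four hold.

For more general spaces, eigenvalues must therefore be replaced by spectral
values. An \emph{ideal} of $\m$ is a subspace $\n$ with $[\n,\m,\m]\subset\n$.
We call a closed ideal \emph{inert} if
\[
r(J_{X+Y})=r(J_X)\qquad\text{for all }X\in\m,\ Y\in\n_\C .
\]
We call $\m$ \emph{tame} if it has closed ideals $0=\n_0\subset\dots\subset\n_k$
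such that each $\n_{j+1}/\n_j$ is inert in $\m/\n_j$, and the Jacobi operators
of $\m/\n_k$ have real essential spectrum. The case $k=0$ is allowed.

\begin{thm}\label{thm:B}
Let $M$ be a connected Banach symmetric space with $\m$ tame. Then the
following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Exp$ is everywhere a local diffeomorphism;
\item $\Sp J_X\cap(-\infty,0)=\emptyset$ for all $X\in\m$;
\item $\Exp$ is a smooth covering map onto $M$.
\end{enumerate}
In particular, $M$ is exponential if and only if it is simply connected and
satisfies (2).
\end{thm}

An ideal is \emph{abelian} if the bracket vanishes whenever two of its
arguments lie in it. A closed ideal is \emph{solvable} if it is the last term
of a chain of closed ideals $\n_j$ as above with $\n_{j+1}/\n_j$ abelian in
$\m/\n_j$. We write $L_{X,Y}=[X,Y,\cdot\,]$, and say that $\m$ has
\emph{bounded holonomy} if $\sup_{X,Y\in\m}\|e^{L_{X,Y}}\|<\infty$. This is the
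case when $M$ has a $G$-invariant Finsler norm, since the $e^{L_{X,Y}}$ are
then isometries.

\begin{thm}\label{thm:C}
Let $\m$ be a Banach Lie triple system.
\begin{enumerate}[label=(\arabic*)]
\item If the Jacobi operators of the quotient of $\m$ by some closed solvable
ideal have real essential spectrum, then $\m$ is tame. In particular, solvable
systems are tame.
\item If $\m$ has bounded holonomy, then all its Jacobi operators have real
spectrum. In particular, $\m$ is tame.
\end{enumerate}
\end{thm}

Thus, for symmetric spaces, expansivity can be dropped from Neeb's theorem: the
absence of conjugate points is enough.

One would like Theorem~\ref{thm:B} to hold without the word ``tame''. We have
neither a proof nor a counterexample, and as far as we know the question is
open already for Banach--Lie groups. The theorem shows that a counterexample
must keep nonreal essential spectrum after any finite number of quotients by
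inert ideals.

We prove Theorem~\ref{thm:A} in Section~\ref{sec:ess}, Theorems~\ref{thm:B} and
\ref{thm:C}(1) in Section~\ref{sec:inert}, and Theorem~\ref{thm:C}(2) in
Section~\ref{sec:hol}.

\section{Essential spectrum and exponential spaces}\label{sec:ess}

From now on, $\m$ is a Banach Lie triple system and $\g=\m\oplus\Der(\m)$,
where $\Der(\m)$ consists of the bounded derivations. This is a Banach--Lie
algebra for the brackets $[X,Y]=L_{X,Y}$, $[A,X]=AX$ and the commutator of
derivations. It carries the involution $\sigma=(-1)\oplus1$. Unless a group $G$
is under discussion, $\ad$ acts on $E=\g_\C$.

Besides the holomorphic functional calculus and the analytic dependence of
Riesz projections on the operator \cite{Kat}, we use three standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item If the essential spectrum of a bounded operator lies in a line or in a
segment, then the spectrum outside that set consists of isolated eigenvalues of
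finite algebraic multiplicity \cite[IV.5]{Kat}.
\item If $a$ is a holomorphic function of one variable with values in a Banach
algebra, then $r(a(z))$ is subharmonic (Vesentini; see
\cite[Theorem 3.4.7]{Aup}).
\item If $u$ is subharmonic near $z_0$, then $u(z_0)$ is the upper limit of $u$
along any segment ending at $z_0$ \cite[Theorem 3.8.3]{Ran}.
\end{enumerate}

\begin{lem}\label{lem:limit}
Let $a$ be an entire function with values in a unital Banach algebra, and let
$K\subset\C$ be a closed disc or segment. If $\Sp a(z)\subset K$ for all $z$ in
a segment $[z_1,z_0)$, then $\Sp a(z_0)\subset K$.
\end{lem}
\begin{proof}
By (F2) and (F3), $r(p(a(z_0)))\le\max_K|p|$ for every polynomial $p$. The set
$K$ is polynomially convex, so the claim follows.
\end{proof}

\begin{lem}\label{lem:schur}
Let $X\in\m_\C$ and $\lambda\ne0$. Then $\ad X-\lambda$ is invertible
(respectively Fredholm, injective) if and only if $J_X-\lambda^2$ is. The same
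holds with $\Lie(G)$ in place of $\g$.
\end{lem}
\begin{proof}
In the decomposition given by $\sigma$ we have
$\ad X=\big(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\big)$ and $J_X=AB$.
Invertible row and column operations turn $\ad X-\lambda$ into the diagonal
matrix with entries $\lambda^{-1}(AB-\lambda^2)$ and $-\lambda$.
\end{proof}

Put $f(\lambda)=\lambda\coth\lambda$, and define $F$ by
$F(\lambda^2)=f(\lambda)$. The zeros and poles of the meromorphic function $F$
all lie in $\Gamma=(-\infty,-\pi^2/4]$. If $\Sp J_Z$ misses $\Gamma$, then
$F(J_Z)$ is the restriction of $f(\ad Z)$ to $\m_\C$.

\begin{defn}
The system $\m$ is \emph{locally exponential} if
$\Sp J_X\cap(-\infty,0)=\emptyset$ for all $X\in\m$. In that case each $Y\in\m$
defines an analytic vector field on $\m$,
\[
Y^\sharp(Z)=F(J_Z)Y,
\]
and $\m$ is \emph{exponential} if all these vector fields are complete.
\end{defn}

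\begin{prop}\label{prop:cover}
If the triple system $\m$ of a connected Banach symmetric space $M$ is
exponential, then $\Exp$ is a smooth covering map onto $M$.
\end{prop}
\begin{proof}
By the spectral mapping theorem, $\sinh(\ad Z)/\ad Z$ and $\cosh\ad Z$ are
invertible on $\m$. So $\Exp$ is a local diffeomorphism, by
\eqref{eq:helgason}. Since $\exp(tY)\exp Z=\exp Z\exp(te^{-\ad Z}Y)$, we have
\begin{equation}\label{eq:killing}
\frac{d}{dt}\Big|_{t=0}\exp(tY)\Exp Z
=d(\exp Z)_o\big(\cosh(\ad Z)Y\big)=d\Exp_Z\big(Y^\sharp(Z)\big).
\end{equation}
Hence the time-one flow $\phi_Y$ of $Y^\sharp$ satisfies
$\Exp\phi_Y(Z)=\exp(Y)\Exp Z$.

The image of $\Exp$ is therefore stable under the subgroup $G_1$ generated by
$\exp\m$. The group $H$ normalizes $G_1$, and $G_1H$ is an open subgroup of
$G$. So $G_1H=G$, and $\Exp$ is onto.

Let $p\in M$. By \eqref{eq:killing}, the map $Y\mapsto\exp(Y)p$ is a
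diffeomorphism from a ball $V\subset\m$ around $0$ onto a neighbourhood $U$ of
$p$. The map $(Y,Z)\mapsto\phi_Y(Z)$ from $V\times\Exp^{-1}(p)$ to
$\Exp^{-1}(U)$ is a homeomorphism. Indeed, its inverse sends $Z'$ to
$(Y,\phi_{-Y}(Z'))$, where $\exp(Y)p=\Exp Z'$. Thus $U$ is evenly covered.
\end{proof}

To prove completeness we compare the flow with a linear equation, whose
solutions exist for all times.

\begin{lem}\label{lem:T}
Let $Z(t)$ be a $C^1$ path in $\m_\C$ such that $\Sp J_{Z(t)}$ misses $\Gamma$
and $Z'=F(J_Z)U$ for a path $U(t)$ in $\m_\C$. Then $T=e^{2\ad Z}$ satisfies
\begin{equation}\label{eq:T}
T'=(\ad U)\,T+T\,(\ad U).
\end{equation}
\end{lem}
\begin{proof}
Write $D=\ad Z$. By Duhamel's formula and the identity
$e^{sD}(\ad y)e^{-sD}=\ad(e^{sD}y)$,
\begin{align*}
e^{-D}T'e^{-D}&=\int_{-1}^1e^{sD}(\ad Z')e^{-sD}\,ds
=\ad\Big(2\,\frac{\sinh D}{D}Z'\Big)=\ad(2\cosh(D)U)\\
&=e^{D}(\ad U)e^{-D}+e^{-D}(\ad U)e^{D}.\qedhere
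\end{align*}
\end{proof}

The operator $T$ determines the eigenvalues of $\ad Z$ only modulo $i\pi\Z$, so
it does not prevent them from approaching a pole of $f$. The next lemma does:
nonreal eigenvalues can only move radially.

\begin{lem}\label{lem:radial}
Let $\m$ be locally exponential, and let its Jacobi operators have real
essential spectrum. Let $X_0\in\m$ and $\lambda\in\Sp(\ad X_0)\setminus\R$.
Then, for $X\in\m$ near $X_0$, the part of $\Sp(\ad X)$ near $\lambda$ lies on
the ray $\R_+\lambda$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:schur}, each $\ad X$ with $X\in\m$ has real essential
spectrum, and its spectrum misses $i\R\setminus\{0\}$. By (F1), there is a
closed disc $\Delta$ centred at $\lambda$ and disjoint from $\R$ that contains
no other point of $\Sp(\ad X_0)$. On a small ball $V\subset\m$ around $X_0$, the
Riesz projection $P_\Delta(X)$ of $\ad X$ for $\Delta$ is analytic and has
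constant finite rank $n$.

\emph{Step 1: reduction to generic points.}
The number of distinct eigenvalues of $\ad X$ in $\Delta$ is the rank of the
Hankel matrix
\[
\big(\tr(P_\Delta(X)(\ad X)^{j+k})\big)_{0\le j,k<n},
\]
which is analytic in $X$. Let $V'\subset V$ be the open set where this rank is
maximal. A closed segment in $V$ issuing from a point of $V'$ has only finitely
many points outside $V'$. Near a point of $V'$ the eigenvalues in $\Delta$
cannot split, so each of them is an analytic function $\nu(X)$. We will show
that
\begin{equation}\label{eq:dnu}
d\nu_X(Y)\in\R\,\nu(X)\qquad(X\in V',\ Y\in\m).
\end{equation}
Granting this, the set of arguments of the eigenvalues in $\Delta$ is locally
constant on $V'$. It is continuous on $V$, hence constant on every segment
issuing from a fixed point of $V'$. So it is constant on $V$, which is the
assertion.

Fix $X\in V'$ and $Y\in\m$. Put $D=\ad X$ and $\nu=\nu(X)$. Let $P$ be the Riesz
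projection of $D$ at $\nu$, of rank $d$, and put $E_1=PE$ and $E_2=(1-P)E$.

\emph{Step 2: replacing $Y$ by an element that preserves $E_1$.}
Let $\mathcal B$ be the space of linear maps $E_1\to E_2$. Define
$\Phi:E\to\mathcal B$ and $\delta:\mathcal B\to\mathcal B$ by
\[
\Phi(y)=(1-P)(\ad y)|_{E_1},\qquad \delta(S)=DS-SD .
\]
Since $\ad(Dy)=[D,\ad y]$, we have $\Phi D=\delta\Phi$. In a basis of $E_1$ that
triangularizes $D$, the operator $\delta$ on $\mathcal B\cong E_2^d$ is block
triangular, with diagonal entries $D|_{E_2}-\nu$. So $\delta$ is invertible,
and its essential spectrum lies in the line $\R-\nu$.

By (F1), some horizontal line strictly between $\R$ and $\R-\nu$ misses both
$\Sp D$ and $\Sp\delta$. Let $Q_D$ and $Q_\delta$ be the Riesz projections of
$D$ and $\delta$ for the side of this line that contains $\R-\nu$. Then $Q_D$
and $1-Q_\delta$ have finite rank, and $\Phi Q_D=Q_\delta\Phi$. Hence
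$\Phi=\Phi Q_D+(1-Q_\delta)\Phi$ has finite rank.

The range of $\Phi$ is $\delta$-invariant and $\delta$ is injective. So there is
a polynomial $q$ with $q(0)=1$ and $q(\delta)\Phi=0$. Let $\bar q$ have the
conjugate coefficients, and put $\chi(z)=q(z)q(-z)\bar q(z)\bar q(-z)$. This
polynomial is real and even, with $\chi(0)=1$. Therefore $Y_0=\chi(D)Y$ lies in
$\m$, and $Y-Y_0=J_XW$ for some $W\in\m$. Moreover
$\Phi(Y_0)=\chi(\delta)\Phi(Y)=0$, so $\ad Y_0$ preserves $E_1$.

The vector $J_XW=L_{W,X}X$ is tangent to the curve $s\mapsto e^{sL_{W,X}}X$.
The maps $e^{sL_{W,X}}$ are automorphisms, so $\nu$ is constant along this
curve. Hence $d\nu_X(Y)=d\nu_X(Y_0)$. Call this number $\mu$.

\emph{Step 3: proof of \eqref{eq:dnu}.}
For small real $t$, the eigenvalues of $\ad(X+tY_0)|_{E_1}$ are spectral values
of $\ad(X+tY_0)$ close to $\nu$. So they all equal $\nu(X+tY_0)$. Taking the
trace shows that this number is affine in $t$, and thus equals $\nu+t\mu$. Since
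polynomial identities persist, homogeneity gives
\[
\det\big(z-\ad(sX+tY_0)|_{E_1}\big)=(z-s\nu-t\mu)^d
\qquad\text{for all }s,t\in\R .
\]
If $\mu\notin\R\nu$, we can choose $s,t$ with $s\nu+t\mu=i$. This contradicts
local exponentiality.
\end{proof}

\begin{prop}\label{prop:ess}
If $\m$ is locally exponential and its Jacobi operators have real essential
spectrum, then $\m$ is exponential.
\end{prop}
\begin{proof}
Let $Z:[0,b)\to\m$, with $b<\infty$, be an integral curve of $Y^\sharp$. As
$Y^\sharp$ is defined on all of $\m$ and $(-Y)^\sharp=-Y^\sharp$, it suffices to
show that $Z(t)$ converges as $t\to b$. Put $D(t)=\ad Z(t)$. By
Lemma~\ref{lem:T}, $e^{2D(t)}$ agrees on $[0,b)$ with the entire function
\[
T(z)=e^{z\ad Y}e^{2D(0)}e^{z\ad Y}.
\]
Choose $C>1$ with $\|T(t)^{\pm1}\|\le C$ on $[0,b]$.

For $t<b$ the essential spectrum of $D(t)$ is real, so that of $T(t)$ lies in
$[1/C,C]$. By Lemma~\ref{lem:limit}, applied in the algebra of bounded
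operators modulo compact ones, the same is true of $T(b)$. By (F1), there is
$\eta\in(0,\pi/2)$ such that the two rays $\arg w=\pm2\eta$ miss $\Sp T(b)$.
They then miss $\Sp T(t)$ for $t$ in some interval $[a,b]$ with $a<b$.

For $t\in[a,b)$, it follows that $\Sp D(t)$ misses the lines
$\Im\lambda=\pm\eta$. The Riesz projection $Q(t)$ of $D(t)$ for the region
$|\Im\lambda|>\eta$ is thus continuous, of constant finite rank $N$. Label the
corresponding eigenvalues $\lambda_1(t),\dots,\lambda_N(t)$ continuously and
with multiplicities. By Lemma~\ref{lem:radial}, each of them stays on a fixed
ray, which is not imaginary. As $|\Im\lambda_j(t)|>\eta$, the real parts
$\Re\lambda_j(t)$ are bounded away from $0$. So the numbers
$w_j(t)=e^{2\lambda_j(t)}$ are bounded away from $1$, and $|w_j(t)|\le C$.
Consequently
\[
q_t(w)=\prod_{j=1}^N\frac{w-w_j(t)}{1-w_j(t)},\qquad
\beta_t(w)=\big(1-q_t(w)\big)\,\frac{w+1}{w-1}
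\]
are polynomials of degree at most $N$ whose coefficients are bounded on
$[a,b)$.

Define a holomorphic function $k$ off the two closed rays by
\begin{equation}\label{eq:k}
k(w)=\frac{(w+1)\Log w}{2(w-1)}
\end{equation}
on the sector $|\arg w|<2\eta$, and by $k=0$ on the other sector. Then
$k(T(t))$ is continuous on the closed interval $[a,b]$.

We have $k(e^{2\lambda})=f(\lambda)$ for $|\Im\lambda|<\eta$, so $f(D)=k(T)$ on
$(1-Q)E$. By the Cayley--Hamilton theorem $q_t(T)Q=0$, so the range of $q_t(T)$
lies in $(1-Q)E$. Finally,
$f(\lambda)(1-q_t(e^{2\lambda}))=\lambda\,\beta_t(e^{2\lambda})$. These three
facts give $f(D)=\beta_t(T)D+k(T)q_t(T)$, and hence
\[
Z'=\beta_t(T)[Z,Y]+k(T)q_t(T)Y .
\]
Thus $\|Z'\|\le c\,(1+\|Z\|)$ on $[a,b)$ for some constant $c$. By Gronwall's
inequality $Z$ and $Z'$ are bounded, so $Z(t)$ converges.
\end{proof}

The next lemma, and the two implications involving midpoints below, are adapted
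from \cite[Section 2]{Vog}.

\begin{lem}\label{lem:inj}
If $\Exp$ is injective, then no Jacobi operator has a negative eigenvalue.
\end{lem}
\begin{proof}
Otherwise, after rescaling, $J_XW=-\pi^2W$ for some $X,W\in\m$ with $W\neq0$.
Put $B=[X,W]\in\Lie(H)$. Then $(\ad X)^2B=-\pi^2B$, so $e^{-\ad X}B=-B$.
Therefore
\[
\Exp(e^{s\ad B}X)=\exp(sB)\exp(X)\,o=\exp(X)\exp(-sB)\,o=\Exp X
\]
for all $s\in\R$. The curve $e^{s\ad B}X$ is not constant, because
$[B,X]=\pi^2W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conditions (4) and (5) are equivalent by Lemma~\ref{lem:schur}.

By the hypothesis and (F1), every negative spectral value of a Jacobi operator
is an eigenvalue. So if there are no negative eigenvalues, $\Exp$ is a smooth
covering, by Propositions~\ref{prop:ess} and \ref{prop:cover}. This gives
(4)$\Rightarrow$(3). Together with Lemma~\ref{lem:inj}, it also gives
(2)$\Rightarrow$(3). The same lemma gives (3)$\Rightarrow$(4).

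Note that $s_{\Exp Z}\,o=\Exp2Z$. Under (3), it follows that $o$ and any other
point have exactly one midpoint, and (1) holds by homogeneity. Under (1), the
equality $\Exp X=\Exp Y$ implies $\Exp(X/2)=\Exp(Y/2)$, hence
$\Exp(2^{-n}X)=\Exp(2^{-n}Y)$ for all $n$. As $\Exp$ is injective near $0$, we
get $X=Y$, which is (2).
\end{proof}

\begin{ex}\label{ex:L2}
Let $M=\R\times L^2([1,2],\R)$, write $x$ for the variable in $[1,2]$, and put
\[
s_{(a,b)}(a',b')=\big(2a-a',\ 2\cos((a-a')x)\,b-b'\big).
\]
This is a continuous family of copies of the plane $B_2$ of \cite{Vog}. Its
exponential map at $(0,0)$ is
\[
\Exp(a,b)=\Big(a,\ \frac{\sin ax}{ax}\,b\Big).
\]
For each $a$, the functions $\cos ax$ and $\sin(ax)/ax$ are nonzero almost
everywhere. So conditions (1) and (2) of Theorem~\ref{thm:A} hold, and (4) and
(5) follow from Lemmas~\ref{lem:inj} and \ref{lem:schur}. However, $(\pi,1)$ is
not in the image of $\Exp$, since $x/\sin\pi x$ is not square integrable.
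\hfill$\lhd$
\end{ex}

\section{Inert ideals and solvable spaces}\label{sec:inert}

In this section $\n$ is a closed ideal of $\m$, and a bar denotes the image in
$\m/\n$ or in its complexification. The \emph{hull} of a compact subset of $\C$
is its union with the bounded components of its complement.

Let $Z\in\m_\C$. Outside the hull of $\Sp J_Z$, the resolvent of $J_Z$ is a
limit of polynomials in $J_Z$, so it preserves $\n_\C$. Hence $\Sp J_{\bar Z}$
lies in that hull. A half-line that misses a compact set also misses its hull.
This has two consequences.
\begin{itemize}
\item If $\m$ is locally exponential, then so is $\m/\n$.
\item If $\Sp J_Z$ misses $\Gamma$, then $F(J_Z)^{\pm1}$ preserves $\n_\C$ and
induces $F(J_{\bar Z})^{\pm1}$ on the quotient.
\end{itemize}

\begin{lem}\label{lem:hull}
If $\n$ is inert, $X\in\m$ and $Y\in\n_\C$, then $\Sp J_{X+Y}$ lies in the hull
of $\Sp J_X$.
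\end{lem}
\begin{proof}
For a polynomial $p$, the function $z\mapsto r(p(J_{X+zY}))$ is bounded on $\C$,
and subharmonic by (F2). So it is constant, and $|p|\le\max_{\Sp J_X}|p|$ on
$\Sp J_{X+Y}$. As the hull is polynomially convex, the claim follows.
\end{proof}

\begin{prop}\label{prop:inert}
If $\m$ is locally exponential, $\n$ is inert and $\m/\n$ is exponential, then
$\m$ is exponential.
\end{prop}
\begin{proof}
Let $Z:[0,b)\to\m$, with $b<\infty$, be an integral curve of $Y^\sharp$. We
place it in a holomorphic family in which the spectrum can be made small, and
then use the classical argument of Hartogs.

\emph{Step 1: the family.}
The curve $\bar Z$ is an integral curve of $\bar Y^\sharp$, so it extends to
$[0,b]$. Lift its derivative continuously to $\m$, using the Bartle--Graves
theorem, and integrate. This gives a $C^1$ path $W:[0,b]\to\m$ with
$\bar W=\bar Z$ and $W(0)=Z(0)$.

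The set $\Sigma=\bigcup_t\Sp J_{W(t)}$ is compact and misses $(-\infty,0)$. Let
$\Omega$ be the component containing $(0,1]$ of the open set
\[
\{s\in\C\setminus\{0\}: s^2\Sigma\cap\Gamma=\emptyset\}.
\]
For $s\in\Omega$ and $V\in\n_\C$ we have $J_{sW+V}=s^2J_{W+V/s}$. By
Lemma~\ref{lem:hull}, the spectrum of this operator lies in the hull of
$s^2\Sigma$, and so it misses $\Gamma$. Put
\[
U_s(t)=sF(J_{sW(t)})^{-1}W'(t),\qquad N(t)=Y-U_1(t).
\]
Then $N(t)\in\n$, because $\bar W'=F(J_{\bar W})\bar Y$. For
$(s,\zeta)\in\Omega\times\C$, consider the equation
\begin{equation}\label{eq:V}
V'=F(J_{sW+V})(U_s+\zeta N)-sW',\qquad V(0)=0 .
\end{equation}
The right-hand side lies in $\n_\C$. It is continuous in $t$ and holomorphic in
$(s,\zeta,V)$ on all of $\Omega\times\C\times\n_\C$. Hence the set $\mathcal O$
of parameters for which the solution exists on $[0,b]$ is open, and the solution
is a holomorphic map $\mathcal O\to C([0,b],\n_\C)$. For $\zeta=0$ the solution
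is $V=0$, so $\Omega\times\{0\}\subset\mathcal O$.

\emph{Step 2: $\{s\}\times\C\subset\mathcal O$ for small $s\neq0$.}
Fix $s\neq0$ with $|s|^2\max_\Sigma|\cdot|\le1/16$; then $s\in\Omega$. Let
$T(t,\zeta)$ solve \eqref{eq:T} with $U=U_s+\zeta N$ and initial value
$e^{2s\ad W(0)}$. It is defined for all $t\in[0,b]$ and is entire in $\zeta$.

As long as $V$ exists, Lemma~\ref{lem:T} gives $T=e^{2\ad(sW+V)}$, and
$r(\ad(sW+V))\le1/4$ by Lemma~\ref{lem:schur}. Therefore $\Sp T$ lies in the
disc $K=\{|w-1|\le e^{1/2}-1\}$, and
\begin{equation}\label{eq:small}
V'=k(T)U-sW',
\end{equation}
where $k$ is given by \eqref{eq:k} on the larger disc $|w-1|<1$.

Suppose that $\{s\}\times[0,\zeta_0)\subset\mathcal O$ for some $\zeta_0\in\C$.
By Lemma~\ref{lem:limit}, $\Sp T(t,\zeta_0)\subset K$ for every $t\in[0,b]$. So
for $\zeta=\zeta_0$ the right-hand side of \eqref{eq:small} is a continuous
function on $[0,b]$. The maximal solution then has bounded derivative, and
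$(s,\zeta_0)\in\mathcal O$. Since $\mathcal O$ is open, it contains
$\{s\}\times\C$.

\emph{Step 3: passage to $s=1$.}
Near $\Omega\times\{0\}$, expand the solution as $\sum_{n\ge1}V_n(s)\zeta^n$,
with $V_n:\Omega\to C([0,b],\n_\C)$ holomorphic. The functions
$u_n=\frac1n\log\|V_n\|$ are subharmonic or identically $-\infty$. By Cauchy's
estimates they are locally uniformly bounded above. By Fatou's lemma,
$u=\limsup u_n$ satisfies the sub-mean inequality on closed discs in $\Omega$.
Thus $u=-\infty$ at the centre of any such disc that meets the interior of
$\{u=-\infty\}$. This interior is therefore closed in $\Omega$. It is nonempty
by Step 2, so it equals $\Omega$.

In particular $\sum V_n(1)\zeta^n$ is entire. It satisfies the integral form of
\eqref{eq:V} for small $\zeta$, hence for all $\zeta$. For $\zeta=1$ we have
$U_1+N=Y$, so $W+V$ solves the same initial value problem as $Z$, on the whole
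of $[0,b]$. By uniqueness, $Z(t)$ converges as $t\to b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication (3)$\Rightarrow$(1) is clear. If $-c^2\in\Sp J_X$ with $c>0$,
then $d\Exp$ is not invertible at $\pi X/c$, by \eqref{eq:helgason} and the
spectral mapping theorem. This proves (1)$\Rightarrow$(2).

Assume (2). All the quotients $\m/\n_j$ are locally exponential. The last one is
exponential by Proposition~\ref{prop:ess}. By Proposition~\ref{prop:inert} and
descending induction, so is $\m$. Now Proposition~\ref{prop:cover} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
It suffices to show that a closed abelian ideal $\n$ is inert. Let $X\in\m_\C$
and $Y\in\n_\C$. The operator $S=J_{X+Y}-J_X$ maps $\m_\C$ into $\n_\C$ and
vanishes on $\n_\C$. For $|\mu|>r(J_X)$, the resolvent $R=(\mu-J_X)^{-1}$
preserves $\n_\C$, so $(RS)^2=0$. Hence $\mu-J_{X+Y}=(\mu-J_X)(1-RS)$ is
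invertible, and $r(J_{X+Y})\le r(J_X)$. The reverse inequality follows by
symmetry.
\end{proof}

A connected Banach--Lie group $L$ is a symmetric space for $s_gl=gl^{-1}g$. Its
exponential map at the identity is $\exp$, and $J_X=\frac14(\ad X)^2$ on
$\fl=\Lie(L)$. Theorems~\ref{thm:B} and \ref{thm:C}(1) therefore give the
following statement.

\begin{cor}\label{cor:group}
Let $L$ be a connected Banach--Lie group whose Lie algebra $\fl$ is tame. For
instance, let $\fl$ have a closed solvable ideal $\mathfrak r$ such that every
$\ad X$ has real essential spectrum on $\fl/\mathfrak r$. Then $\exp$ is a
diffeomorphism if and only if $L$ is simply connected and
$\Sp(\ad X)\cap i\R\subset\{0\}$ for all $X\in\fl$.
\end{cor}

\begin{ex}
Inert ideals need not be solvable. Let $\mathcal V=L^1([0,1],\C)$ be the
Volterra convolution algebra, with the derivation
$(\partial v)(x)=(1+i)xv(x)$. Consider the real Lie algebras
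$\n=\mathfrak{sl}_2(\mathcal V)$ and $\fl=\R\partial\ltimes\n$. As $\mathcal V$
is not nilpotent, $\n$ is not solvable. The essential spectrum of $\ad\partial$
is not real.

Let $t\in\R$ and $Y\in\n_\C$. Cutting $[0,1]$ into $n$ equal intervals makes
$\ad(t\partial+Y)$ block triangular. As $n\to\infty$, its diagonal blocks are
uniformly close to the scalars $t(1\pm i)j/n$, $0\le j\le n$. So its spectrum
lies in the two segments $t(1\pm i)[0,1]$, and its spectral radius is
$\sqrt2\,|t|$. Thus $\n$ is inert and $\fl$ is tame. The algebra $\fl$ is
integrable, being closed in the Lie algebra of
$\R\ltimes GL_2(\C\oplus\mathcal V)$, and its simply connected group is
exponential by Corollary~\ref{cor:group}.
\hfill$\lhd$
\end{ex}

\section{Bounded holonomy and Finsler spaces}\label{sec:hol}

In this section $\m$ has bounded holonomy, and a bar denotes complex
conjugation. The operator $e^{\ad L_{X,Y}}$ acts by $e^{L_{X,Y}}$ on $\m$ and by
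conjugation on $\Der(\m)$. Hence the operators $e^{\ad[X,Y]}$, for $X,Y\in\m$,
are uniformly bounded on $\g$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
By Lemma~\ref{lem:schur}, we must show that $\Sp(\ad X)\subset\R\cup i\R$ for
$X\in\m$. If not, the boundary of this spectrum contains a point $\lambda$ in an
open quadrant, and $\lambda$ is an approximate eigenvalue.

Pass to the Banach--Lie algebra $\hat\g=\ell^\infty(\g)/c_0(\g)$. It contains
$X$ as a constant sequence and carries the involution $\sigma$. Let $\hat\m$ be
its $(-1)$-eigenspace. For $Y\in\hat\m$, the group $e^{t\ad[X,Y]}$, $t\in\R$, is
still bounded. There is now a nonzero $v\in\hat\g_\C$ with $[X,v]=\lambda v$.
The vectors $v,\sigma v,\bar v,\sigma\bar v$ are eigenvectors of $\ad X$ for the
four distinct eigenvalues $\lambda,-\lambda,\bar\lambda,-\bar\lambda$.

Let $\mathfrak k$ be the complex Lie algebra generated by $X$ and these four
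vectors. It is graded by the eigenvalues of $\ad X$, which lie in the lattice
$\Z\lambda\oplus\Z\bar\lambda$. Only finitely many of them occur, because
$\ad X$ is bounded. For $a,b\in\C\setminus\{0\}$, let $\tau_{a,b}$ be the
automorphism of $\mathfrak k$ that multiplies the component of degree
$j\lambda+k\bar\lambda$ by $a^jb^k$. It fixes $X$. It is a polynomial in
$\ad X$, so it extends continuously to the closure of $\mathfrak k$.

For $c\in\C$, put
\[
B_c=c(v+\sigma v)+\bar c(\bar v+\sigma\bar v),\qquad
A=i(v-\sigma v)-i(\bar v-\sigma\bar v).
\]
Then $B_c=[X,Y_c]$, where
\[
Y_c=\frac c\lambda(v-\sigma v)+\frac{\bar c}{\bar\lambda}(\bar v-\sigma\bar v)
\in\hat\m .
\]
So $e^{t\ad B_c}X$ is bounded for $t\in\R$. A direct computation gives
\[
\tau_{i,-i}(B_1)=A,\qquad \tau_{i,i}(B_i)=iA .
\]
Hence the entire function $z\mapsto e^{z\ad A}X$ is bounded on both the real and
the imaginary axis. It has exponential type, so it is bounded in each quadrant
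by the Phragm\'en--Lindel\"of principle, and therefore constant. Thus $[X,A]=0$.
This is a contradiction, since
\[
[X,A]=i\lambda(v+\sigma v)-i\bar\lambda(\bar v+\sigma\bar v)
\]
and the four eigenvectors are linearly independent.
\end{proof}

Combining this with Theorem~\ref{thm:B} gives a Cartan--Hadamard theorem with no
curvature inequality.

\begin{cor}
Let $M=G/H$ be a connected Banach symmetric space with a $G$-invariant Finsler
norm. If $d\Exp$ is everywhere invertible, then $\Exp$ is a covering map onto
$M$. If moreover $M$ is simply connected, then $M$ is exponential.
\end{cor}

\end{document}
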